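\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\paren}[1]{\left( #1 \right)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Con}{Con}

\begin{document}

\title{A short proof of the bounds for the relative class number problem for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arango-Pi\~neros, Chara, Hamakiotes, Kedlaya, and Rama bounded the invariants of a finite separable extension of function fields in terms of its relative class number $m$. We give a short proof of their theorem by comparing one value of each of the two zeta functions. The argument is the same for every constant field and needs no machine computation. It shows that the Prym variety of the extension has dimension at most $40+5\log m$.
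\end{abstract}

\maketitle

\section{Introduction}

Stark \cite{Stark} and Odlyzko \cite{Odlyzko} used zeta functions to bound from below the relative class number of a CM field. For function fields of curves over finite fields, the study of extensions with small relative class number goes back to Leitzel--Madan \cite{LeitzelMadan}, and those with relative class number one were classified by Kedlaya \cite{KedlayaI,KedlayaII,KedlayaIII}. Arango-Pi\~neros, Chara, Hamakiotes, Kedlaya, and Rama \cite[Theorem~1.1]{ACHKR} then proved that, apart from trivial cases, the genera in an extension of relative class number $m$ are at most linear in $\log m$.

In this paper, we give a simpler proof of that theorem. Its only inputs are Weil's Riemann hypothesis and the Riemann--Hurwitz formula. We do not revisit the computer-assisted classification for $m=2$ that forms the second part of \cite{ACHKR}.

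\subsection{Bounds for the class number problem}

An extension $F'/F$ is \emph{constant} if it is generated by constants, and \emph{purely geometric} if $F$ and $F'$ have the same constant field. Logarithms are natural.

\begin{theorem}\label{thm:bounds}
Let $F$ be a function field of genus $g$ with constant field $\FF_q$, and let $F'/F$ be a separable extension of finite degree $d>1$, genus $g'$, and relative class number $m$. Suppose that the extension is constant with $g>0$, or purely geometric with $g'>g$.
\begin{enumerate}
\item[(a)] In both cases, $q\leq(\sqrt m+1)^2$.
\item[(b)] In the constant case, $d\leq 41+5\log m$ and $g\leq 40+5\log m$.
\item[(c)] In the purely geometric case, $g\leq 41+5\log m$ and $g'\leq 81+10\log m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Lemma~\ref{lem:bound-q}. Parts (b) and (c) are contained in Corollary~\ref{cor:cases}.
\end{proof}

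The condition $g>0$ in the constant case is implicit in \cite{ACHKR}. It cannot be dropped, since $\FF_{q^d}(x)/\FF_q(x)$ has $m=1$ for all $q$ and $d$.

Part (a) follows at once from the Weil bound for the Prym variety, and we prove it as in \cite{ACHKR}. The difficulty lies in (b) and (c) for $q\leq4$, where that bound says nothing. The proof in \cite{ACHKR} divides into cases according to $q$, the type of the extension, and, for constant extensions, the degree. For $q=3,4$ it uses Kadets's estimates for simple abelian varieties \cite{Kadets}; for $q=2$ it uses an inequality for Frobenius traces certified by interval arithmetic. Each is then combined with a linear programming bound for the number of points on a curve.

We use instead the inequality $\zeta_{F'}(s)\geq\zeta_F(ds)$, which holds because divisors pull back. For $s$ close to $1$, the left side is controlled by the class number of $F'$. The point $ds$ is far from $1$, and so, once both zeta functions are completed, the right side exceeds the class number of $F$ by an exponential factor. Dividing one class number by the other gives an exponential lower bound for $m$ (Proposition~\ref{prop:main}). This bound also applies to extensions that are neither constant nor purely geometric.

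The tools are not new. Comparing the residue of a zeta function with a value at a real point to the right of $1$, by means of the product over the zeros, is the method of Stark and Odlyzko; see also Hoffstein \cite{Hoffstein}. The inequality between $\zeta_{F'}$ and $\zeta_F$ is classical. For curves, related estimates for class numbers are due to Lachaud--Martin-Deschamps \cite{LMD} and Lebacque--Zykin \cite{LebacqueZykin}, while Perret \cite{Perret} and Aubry--Haloui \cite{AubryHaloui} bound the orders of Prym varieties of \'etale double covers in terms of point counts. Our contribution is to observe that comparison at the two points $s$ and $ds$ proves the theorem for all $q$ at once.

For comparison, in the purely geometric case \cite[Lemmas~3.3 and 3.4]{ACHKR} gives $g\leq 7.8166+19.333\log m$ for $q=3$ and $g\leq45.454+8.3661\log m$ for $q=2$. Thus (c) improves the worst case of both coefficients. In many individual cases the estimates of \cite{ACHKR} are sharper than our uniform ones, notably for constant extensions with small $m$.

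\section{General facts}

From now on, $F'/F$ is any finite separable extension of function fields of degree $d>1$. The constant fields of $F,F'$ have orders $q$ and $q'=q^k$, the genera are $g,g'$, and the class numbers are $h,h'$. We put
\[
m=h'/h,\qquad n=kg'-g.
\]
Thus $n=g'-g$ for a purely geometric extension, and $n=(d-1)g$ for a constant extension (where $k=d$ and $g'=g$). In particular, the hypotheses of Theorem~\ref{thm:bounds} imply $n>0$.

\subsection{The Prym variety}

Let $J,J'$ be the Jacobians attached to $F,F'$. Pullback followed by the norm is multiplication by $d$ on $J$, so the Weil restriction $\Res_{\FF_{q'}/\FF_q}(J')$ is isogenous to $J\times A$ for an abelian variety $A$ over $\FF_q$, the \emph{Prym variety}. Counting dimensions and points gives $\dim(A)=n$ and $\#A(\FF_q)=m$. Hence $m$ is a positive integer, and the Weil bound reads
\begin{equation}\label{eq:weil}
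m\geq(\sqrt q-1)^{2n}.
\end{equation}

The Riemann--Hurwitz formula \cite[Theorem~3.4.13]{Stichtenoth} shows that
\[
\rho:=k(g'-1)-d(g-1)\geq0.
\]
In terms of $\rho$, we have
\begin{equation}\label{eq:n}
n=\rho+(d-1)(g-1)+(k-1).
\end{equation}
If $g\geq1$, this gives $n\geq g-1$, which is also true for $g=0$. Consequently,
\begin{equation}\label{eq:genera}
g\leq n+1,\qquad g'\leq kg'=n+g\leq 2n+1.
\end{equation}

\subsection{Bounds on zeta functions}

For real $s>1$, let $\zeta_F(s)=\sum_D N(D)^{-s}$, where $D$ runs over the effective divisors of $F$ and $N(D)=q^{\deg D}$. By Weil's theorem \cite[Theorems~5.1.15 and 5.2.1]{Stichtenoth}, there are complex numbers $\alpha_1,\dots,\alpha_g$ of absolute value $\sqrt q$ such that, with $u=q^{-s}$,
\begin{equation}\label{eq:zeta}
\zeta_F(s)=\frac{\prod_{j=1}^g(1-\alpha_ju)(1-\overline{\alpha}_ju)}{(1-u)(1-qu)},
\qquad h=\prod_{j=1}^g|1-\alpha_j|^2.
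\end{equation}
Define
\[
\xi_F(s)=q^{(g-1)s}\zeta_F(s),\qquad \delta_q(s)=q^s+q^{1-s}-q-1,
\]
and define $\xi_{F'}$ in the same way using $q'$ and $g'$. The function $\delta_q$ is an increasing bijection from $(1,\infty)$ to $(0,\infty)$. The next lemma holds for every function field, and will be applied to both $F$ and $F'$.

\begin{lemma}\label{lem:two-sided}
For $s>1$ and $\delta=\delta_q(s)$,
\[
\frac h\delta\paren{1+\frac{\delta}{(\sqrt q+1)^2}}^g
\leq\xi_F(s)\leq
\frac h\delta\paren{1+\frac{\delta}{(\sqrt q-1)^2}}^g.
\]
\end{lemma}
\begin{proof}
Put $b_j=|1-\alpha_j|^2=q+1-\alpha_j-\overline{\alpha}_j$. Then
\[
(1-\alpha_ju)(1-\overline{\alpha}_ju)=u(b_j+\delta),\qquad (1-u)(1-qu)=u\delta,
\]
so \eqref{eq:zeta} becomes $\xi_F(s)=(h/\delta)\prod_{j=1}^g(1+\delta/b_j)$. Each $b_j$ lies between $(\sqrt q-1)^2$ and $(\sqrt q+1)^2$.
\end{proof}

\begin{lemma}\label{lem:pullback}
For $s>1$, we have $\xi_{F'}(s)\geq q^{\rho s}\,\xi_F(ds)$.
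\end{lemma}
\begin{proof}
The pullback $D\mapsto\Con(D)$ is an injection from effective divisors of $F$ to effective divisors of $F'$. The identity $\sum_{P'\mid P}e(P'|P)f(P'|P)=d$ gives $N(\Con(D))=N(D)^d$. Keeping only the pullbacks in the series for $\zeta_{F'}(s)$, we get $\zeta_{F'}(s)\geq\zeta_F(ds)$. Now multiply by $q^{k(g'-1)s}=q^{\rho s}q^{(g-1)ds}$.
\end{proof}

\section{Bounds for the relative class number problem}

Throughout this section, we assume that $n>0$. In particular, $g'\geq1$.

\subsection{The constant field}

\begin{lemma}\label{lem:bound-q}
We have $q\leq(\sqrt m+1)^2$.
\end{lemma}
\begin{proof}
We must show that $m\geq(\sqrt q-1)^2$. For $q\geq4$ this follows from \eqref{eq:weil}, and for $q<4$ from $m\geq1$.
\end{proof}

\subsection{The dimension of the Prym variety}

Put
\[
B=(\sqrt q+1)^2,\qquad c=\paren{\sqrt q-1+\frac1{\sqrt q}}^2.
\]
Then $1<c<q<B$ for every $q\geq2$.

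\begin{lemma}\label{lem:lower}
For $s>1$, we have $\xi_{F'}(s)\geq (h/B)\,c^{\,n-k+1}$.
\end{lemma}
\begin{proof}
If $g=0$, then $h=1$ and $n-k=k(g'-1)\geq0$. Since $\zeta_{F'}(s)\geq1$, we get $\xi_{F'}(s)\geq q^{n-k}\geq c^{\,n-k+1}/B$.

Suppose that $g\geq1$, and consider
\[
\varphi(t)=1+\frac{\delta_q(t)}B=\frac{q^t+q^{1-t}+2\sqrt q}{B}.
\]
This is a sum of exponentials with positive coefficients, so $\log\varphi$ is convex. Moreover,
\[
\varphi(1)=1,\qquad \varphi(2)=\paren{\frac{q+q^{-1/2}}{\sqrt q+1}}^2=c.
\]
Therefore $\varphi(t)\geq c^{\,t-1}$ for $t\geq2$, and in particular $\varphi(ds)\geq c^{\,d-1}$. The lower bound in Lemma~\ref{lem:two-sided}, together with $\varphi(t)/\delta_q(t)>1/B$, now gives
\[
\xi_F(ds)\geq\frac{h\,\varphi(ds)^g}{\delta_q(ds)}\geq\frac hB\,\varphi(ds)^{g-1}\geq\frac hB\,c^{(d-1)(g-1)}.
\]
By Lemma~\ref{lem:pullback}, $\xi_{F'}(s)\geq c^{\,\rho}\,\xi_F(ds)$. By \eqref{eq:n}, the two exponents of $c$ add up to $n-k+1$.
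\end{proof}

\begin{proposition}\label{prop:main}
For every $\eta>0$,
\begin{equation}\label{eq:main}
m\geq\frac{\eta}{(1+\eta)^{g'}}\paren{\frac{\sqrt q-1}{\sqrt q+1}}^2c^{\,n}.
\end{equation}
In particular, $m\geq 1.23^n/3434$ and $n\leq40+5\log m$.
\end{proposition}
\begin{proof}
Choose $s>1$ with $\delta_{q'}(s)=\eta(\sqrt{q'}-1)^2$. Lemma~\ref{lem:lower} and the upper bound in Lemma~\ref{lem:two-sided}, applied to $F'$, give
\[
\frac hB\,c^{\,n-k+1}\leq\xi_{F'}(s)\leq\frac{h'(1+\eta)^{g'}}{\eta(\sqrt{q'}-1)^2}.
\]
Since $(\sqrt{q'}-1)^2\geq q^{k-1}(\sqrt q-1)^2\geq c^{\,k-1}(\sqrt q-1)^2$, this proves \eqref{eq:main}.

Both $c$ and $(\sqrt q-1)/(\sqrt q+1)$ increase with $q$. Their values at $q=2$ show that
\[
c\geq\frac{11}2-3\sqrt2>1.257,\qquad
\paren{\frac{\sqrt q+1}{\sqrt q-1}}^2\leq17+12\sqrt2<34.
\]
Take $\eta=1/100$ in \eqref{eq:main}, and use $g'\leq2n+1$ from \eqref{eq:genera}, to obtain
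\[
m\geq\frac1{101\cdot34}\paren{\frac{1.257}{1.01^2}}^n\geq\frac{1.23^n}{3434}.
\]
As $\log1.23>0.207$ and $\log3434<8.15$, it follows that $n\leq40+5\log m$.
\end{proof}

\subsection{Purely geometric and constant extensions}

\begin{corollary}\label{cor:cases}
We have $g\leq41+5\log m$ and $g'\leq81+10\log m$. If $F'/F$ is constant, then also $g\leq40+5\log m$ and $d\leq41+5\log m$.
\end{corollary}
\begin{proof}
The first two bounds follow from Proposition~\ref{prop:main} and \eqref{eq:genera}. For a constant extension, $n=(d-1)g>0$, so both $g$ and $d-1$ are at most $n$.
\end{proof}

\begin{thebibliography}{ACHKR24}

\bibitem[ACHKR24]{ACHKR}
Santiago Arango-Pi\~neros, Mar\'ia Chara, Asimina S. Hamakiotes, Kiran S. Kedlaya, and Gustavo Rama, \emph{Bounds for the relative class number problem for function fields}, arXiv:2412.12467 (2024).

\bibitem[AH16]{AubryHaloui}
Yves Aubry and Safia Haloui, \emph{On the number of rational points on Prym varieties over finite fields}, Glasg. Math. J. \textbf{58} (2016), no.~1, 55--68.

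\bibitem[Hof79]{Hoffstein}
Jeffrey Hoffstein, \emph{Some analytic bounds for zeta functions and class numbers}, Invent. Math. \textbf{55} (1979), no.~1, 37--47.

\bibitem[Kad21]{Kadets}
Borys Kadets, \emph{Estimates for the number of rational points on simple abelian varieties over finite fields}, Math. Z. \textbf{297} (2021), no.~1-2, 465--473.

\bibitem[Ked22a]{KedlayaI}
Kiran S. Kedlaya, \emph{The relative class number one problem for function fields, I}, Res. Number Theory \textbf{8} (2022), no.~4, Paper No.~79.

\bibitem[Ked22b]{KedlayaII}
Kiran S. Kedlaya, \emph{The relative class number one problem for function fields, II}, arXiv:2206.02084 (2022).

\bibitem[Ked24]{KedlayaIII}
Kiran S. Kedlaya, \emph{The relative class number one problem for function fields, III}, LuCaNT: LMFDB, computation, and number theory, Contemp. Math., vol.~796, Amer. Math. Soc., 2024, pp.~55--73.

\bibitem[LM76]{LeitzelMadan}
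James R.~C. Leitzel and Manohar L. Madan, \emph{Algebraic function fields with equal class number}, Acta Arith. \textbf{30} (1976), no.~2, 169--177.

\bibitem[LMD90]{LMD}
Gilles Lachaud and Mireille Martin-Deschamps, \emph{Nombre de points des jacobiennes sur un corps fini}, Acta Arith. \textbf{56} (1990), 329--340.

\bibitem[LZ14]{LebacqueZykin}
Philippe Lebacque and Alexey Zykin, \emph{On the number of rational points of Jacobians over finite fields}, arXiv:1412.2609 (2014).

\bibitem[Odl75]{Odlyzko}
A.~M. Odlyzko, \emph{Some analytic estimates of class numbers and discriminants}, Invent. Math. \textbf{29} (1975), 275--286.

\bibitem[Per06]{Perret}
Marc Perret, \emph{Number of points of Prym varieties over finite fields}, Glasg. Math. J. \textbf{48} (2006); arXiv:0706.0121.

\bibitem[Sta74]{Stark}
H.~M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. \textbf{23} (1974), 135--152.

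\bibitem[Sti09]{Stichtenoth}
Henning Stichtenoth, \emph{Algebraic function fields and codes}, second ed., Graduate Texts in Mathematics, vol.~254, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
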